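\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{define}{Definition}[subsection]
\newtheorem{example}[define]{Example}
\newtheorem{construction}[define]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[define]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[define]{Theorem}
\newtheorem{lemma}[define]{Lemma}
\newtheorem{prop}[define]{Proposition}
\newtheorem{cor}[define]{Corollary}

\newcommand{\B}{\mathbb B}
\newcommand{\Y}{\mathsf Y}
\newcommand{\spn}{\mathbb S\mathbf{pan}}
\newcommand{\dblfib}{\mathbb D\mathbf{Fib}}
\newcommand{\dbllax}{\mathbb L\mathbf{ax}}
\newcommand{\dblelt}{\mathbb E\mathbf{l}}
\newcommand{\psh}{\dbllax(\B^{op},\spn)}
\newcommand{\Cell}{\mathrm{Cell}}
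\newcommand{\bs}{\boldsymbol}
\newcommand{\pro}{\mathrel{\ooalign{\hfil$\mapstochar\mkern5mu$\hfil\cr$\to$\cr}}}

\begin{document}

\title{When Discrete Double Fibrations Form a Double Category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Discrete double fibrations over a double category $\B$ and span-valued lax presheaves on $\B$ are known to form equivalent virtual double categories. This paper determines the $\B$ for which this is an equivalence of genuine double categories. That happens exactly when the Yoneda embedding preserves composites of proarrows, and exactly when the cells of $\B$ satisfy a condition that we call stable factorizability. Par\'e's sufficient condition, a factorization property of cells, is shown to be necessary when $\B$ is invariant and its arrows are well-founded. It is not necessary in general, even for double categories built from two partial orders.
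\end{abstract}

\tableofcontents

\section{Introduction}

Taking elements identifies presheaves on a category with discrete fibrations over it. For a double category $\B$, the presheaves of Par\'e \cite{PareYoneda} are the lax functors $\B^{op}\to\spn$. Lambert \cite{Lambert} found the matching notion of discrete double fibration and proved, for strict $\B$, the representation theorem
\begin{equation}\label{eq:rep}
\dblfib(\B)\simeq\psh .
\end{equation}
This is an equivalence of \emph{virtual} double categories, since the proarrows on either side need not compose.

The theorem has since been extended in several ways. Cruttwell, Lambert, Pronk and Szyld \cite{CLPS} represent non-discrete double fibrations, and Fr\"ohlich and Moser \cite{FM} treat presheaves valued in categories. Neither extension concerns composition of modules. Arkor \cite{Arkor} proves \eqref{eq:rep} for every pseudo double category, together with a two-sided version, again at the virtual level.

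To remove the word ``virtual'' one must compose modules between lax functors. Par\'e \cite{PareModules} showed that this can be done if the base has a factorization property called AFP. The same question arises for models of double theories \cite{LP}. Recently Carlson and Thompson \cite{CT} extended Par\'e's condition and his theorem to exponentiable virtual double categories. These are sufficient conditions, and we know of no earlier converse. The aim of this paper is to strengthen \eqref{eq:rep} to an equivalence of double categories under a hypothesis on $\B$ that is necessary as well as sufficient, and to locate Par\'e's condition relative to that hypothesis.

\subsection{Overview and Motivation}

Any path of modules has a \emph{weak} composite, which can be written down by generators and relations. What can fail is associativity. The difficulty is that the weak composite is closed under two kinds of operation, namely restriction along cells and action by the presheaves at its two ends. Its elements are therefore arbitrarily long alternating words. Par\'e's condition collapses each word to a single globular cell, and this gives a formula for the composite. Without the condition that formula is not available.

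For this reason we work with the right adjoints to composition. Their values are forced by the Yoneda lemma. The only question is whether those values carry a module structure, and this is a question about representable modules. Deducing associativity from closedness is an idea familiar from Day's reflection theorem \cite{Day}.

The comparison with Par\'e's condition goes by induction. Deciding whether one cell factors involves only cells lying lower down along the arrows of $\B$. If there is no infinite descent, the alternating words collapse after all. If there is, they need not, and this leads to a counterexample.

\subsection{Organization and Results}

Section 2 recalls the two sides of \eqref{eq:rep}, weak composites and representables. We claim no novelty for this material.

Section 3 proves the main result, Theorem \ref{main1}. For any small pseudo double category $\B$, the following are equivalent:
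\begin{enumerate}
\item[(a)] \eqref{eq:rep} is an equivalence of pseudo double categories;
\item[(b)] the two sides of \eqref{eq:rep} are closed;
\item[(c)] the Yoneda embedding preserves composites of proarrows;
\item[(d)] $\B$ is stably factorizable (Definition \ref{def:stable}).
\end{enumerate}

Section 4 turns to Par\'e's condition, in the form given in Definition \ref{def:fact}. Theorem \ref{main2} shows that it is equivalent to (a)--(d) if isomorphisms of $\B_0$ lift to invertible cells and $\B_0$ has no infinite descending chain of non-invertible arrows. Theorem \ref{main3} gives a strict double category, with $\B_0$ and $\B_1$ posets, that satisfies (a)--(d) and violates Par\'e's condition. So the chain condition cannot be dropped, and Theorem \ref{main1} applies to bases that the factorization condition does not reach.

\subsection{Conventions and Notation}

Throughout, $\B$ is a small pseudo double category \cite{GP}. Its category of objects and arrows is $\B_0$, and its category of proarrows and cells is $\B_1$. Internal composition is juxtaposition in the usual order, and identities are written $1$. External composition is written $\otimes$ in \emph{diagrammatic} order, so $m\colon A\pro B$ and $n\colon B\pro C$ have composite $m\otimes n$. External units are $u_A$ and $u_f$. A cell $\theta\colon r\Rightarrow m$ from $r\colon A'\pro C'$ to $m\colon A\pro C$ has two \textbf{sides} $f\colon A'\to A$ and $g\colon C'\to C$. It is \textbf{globular} if both are identities.

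Bold letters denote composable strings. For a path $\bs m=(m_1,\dots,m_k)$ of proarrows put $[\bs m]=m_1\otimes\cdots\otimes m_k$, and likewise for cells. Operations on strings, such as $\bs s\bs\alpha$, are taken termwise. The associativity and unit constraints of $\B$ are suppressed. By coherence, restriction along them canonically identifies the sets that a module attaches to different bracketings of a path.

\section{Presheaves, Modules, and Discrete Double Fibrations}

All the later arguments are calculations with elements, so the definitions of \cite{PareYoneda} are recalled here in that form.

\subsection{Presheaves and Modules}

\begin{define}
A \textbf{presheaf} $F$ on $\B$ is a lax functor $\B^{op}\to\spn$. It consists of
\begin{enumerate}
\item sets $FA$, with functorial restrictions $x\mapsto xf$ along arrows;
\item sets $F(x,m,y)$ for $m\colon A\pro C$, $x\in FA$ and $y\in FC$, with functorial restrictions $a\mapsto a\theta\in F(xf,r,yg)$ along cells $\theta\colon r\Rightarrow m$ with sides $f,g$;
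\item an associative product $F(x,m,y)\times F(y,n,z)\to F(x,m\otimes n,z)$, with units $e_x\in F(x,u_A,x)$.
\end{enumerate}
These satisfy $(a\cdot b)(\alpha\otimes\beta)=a\alpha\cdot b\beta$ and $e_xu_f=e_{xf}$. A \textbf{transformation} is a family of functions preserving all of this structure.
\end{define}

\begin{define}
A \textbf{module} $M\colon F\pro G$ consists of sets $M(x,m,y)$ for $m\colon A\pro C$, $x\in FA$ and $y\in GC$, with functorial restrictions along cells, a left action of $F$ and a right action of $G$. The actions are associative and unital, commute with each other, and satisfy
\[
(a\cdot s)(\alpha\otimes\beta)=a\alpha\cdot s\beta,\qquad (s\cdot b)(\alpha\otimes\beta)=s\alpha\cdot b\beta .
\]
An element of $M(x,m,y)$ has \textbf{sort} $(x,m,y)$ and lies \textbf{over} $m$. For transformations $\sigma\colon F'\to F$ and $\tau\colon G'\to G$, the \textbf{restricted module} $M(\sigma,\tau)\colon F'\pro G'$ has $M(\sigma x,m,\tau y)$ as its set of elements of sort $(x,m,y)$.
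\end{define}

\begin{define}\label{def:multi}
Let $M_i\colon F_{i-1}\pro F_i$ for $1\le i\le k$, and let $N\colon F_0\pro F_k$. A \textbf{globular multimodulation} $\mu\colon\bs M\Rightarrow N$ assigns to each string of elements $s_i\in M_i(x_{i-1},m_i,x_i)$ an element $\mu(\bs s)\in N(x_0,[\bs m],x_k)$, subject to the following axioms.
\begin{enumerate}
\item{}[Naturality] $\mu(\bs s\bs\alpha)=\mu(\bs s)[\bs\alpha]$.
\item{}[Outer Equivariance] $\mu(a\cdot s_1,\dots)=a\cdot\mu(\bs s)$ and $\mu(\dots,s_k\cdot b)=\mu(\bs s)\cdot b$.
\item{}[Inner Equivariance] $\mu(\dots,s_i\cdot b,s_{i+1},\dots)=\mu(\dots,s_i,b\cdot s_{i+1},\dots)$.
\end{enumerate}
Write $\Cell(\bs M;N)$ for the set of these. A multimodulation into $N$ with sides $\sigma,\tau$ is a globular one into $N(\sigma,\tau)$. A nullary multimodulation at $F$ amounts to a unary one out of $F$, regarded as a module over itself.
\end{define}

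Multimodulations compose by substitution, and the result is the virtual double category $\psh$. It has restrictions, and the module $F\colon F\pro F$ is a unit for $F$; see \cite{PareYoneda,Arkor}.

\subsection{Discrete Double Fibrations}

\begin{define}[Cf.\ \cite{Lambert}]
A \textbf{discrete double fibration} is a strict double functor $\mathbb E\to\B$ whose components $\mathbb E_0\to\B_0$ and $\mathbb E_1\to\B_1$ are discrete fibrations. A module from $\mathbb E$ to $\mathbb G$ is a discrete fibration $\mathscr M\to\B_1$, with a span $\mathbb E_0\leftarrow\mathscr M\to\mathbb G_0$ over source and target, and with actions of $\mathbb E_1$ and $\mathbb G_1$ over $\otimes$. The action laws hold up to the lifts of the constraints of $\B$. Multicells are equivariant functors over iterated external composition. These form the virtual double category $\dblfib(\B)$.
\end{define}

\begin{theo}[Lambert {\cite[\S 4.3]{Lambert}} for strict $\B$; Arkor \cite{Arkor} in general]\label{known}
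The elements construction is an equivalence of virtual double categories
\[
\dblelt\colon\psh\longrightarrow\dblfib(\B).
\]
\end{theo}

An equivalence preserves and reflects the universal properties considered below, so it is enough to work with presheaves.

\subsection{Composites}

\begin{define}[Cf.\ \S 5 of \cite{CS}]
A globular multimodulation $\pi\colon\bs M\Rightarrow N$ is a \textbf{composite} if substitution of $\pi$ is a bijection
\[
\Cell(\bs L,N,\bs P;Q)\longrightarrow\Cell(\bs L,\bs M,\bs P;Q)
\]
for all modules $Q$ and all paths $\bs L$ and $\bs P$, possibly empty. It is a \textbf{weak composite} if this holds when $\bs L$ and $\bs P$ are empty.
\end{define}

Weak composites are unique up to isomorphism. Hence if $\bs M$ has a composite, then every weak composite of $\bs M$ is a composite. Composites are closed under substitution. A virtual double category comes from a pseudo double category if and only if it has units and composites \cite[Theorem 5.2]{CS}, and binary composites suffice.

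\begin{prop}\label{weak}
Every nonempty path $\bs M$ has a weak composite $M_1\odot\cdots\odot M_k$. For fixed $F$ and $G$, every module $F\pro G$ is a colimit of modules free on one generator, and $\Cell(\bs M,-;Q)$ takes colimits of such modules to limits.
\end{prop}
\begin{proof}
Modules $F\pro G$ are the algebras for a many-sorted equational theory whose operations $s\mapsto s\theta$, $s\mapsto a\cdot s$ and $s\mapsto s\cdot b$ are all unary. So they form a category of set-valued functors on a small category. In particular modules can be presented by generators and relations, colimits are computed sort by sort, and every module is a colimit of free modules on one generator. The weak composite is generated by the strings $\bs s$, with the axioms of Definition \ref{def:multi} as relations.

Finally, let $P$ be a colimit of modules $P_j$. A compatible family in the sets $\Cell(\bs M,P_j;Q)$ induces a unique function on strings in $(\bs M,P)$. Each instance of an axiom involves a single element of $P$. That element comes from some $P_j$, where the axiom holds.
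\end{proof}

For a path $\bs M$ from $F$ to $G$, write $\bs M(\sigma,\tau)$ for the result of restricting the source of $M_1$ along $\sigma$ and the target of $M_k$ along $\tau$.

\begin{lemma}[Cf.\ \S 7 of \cite{CS}]\label{restrict}
If $\pi\colon\bs M\Rightarrow N$ is a composite, then the induced multimodulation $\bs M(\sigma,\tau)\Rightarrow N(\sigma,\tau)$ is a weak composite.
\end{lemma}
\begin{proof}
There is a bijection
\[
\Cell(F(\sigma,1),\bs M,G(1,\tau);Q)\cong\Cell(\bs M(\sigma,\tau);Q).
\]
It sends $\mu$ to $\bs s\mapsto\mu(e_{\sigma x},\bs s,e_{\tau z})$, and its inverse sends $\mu'$ to $(a,\bs s,b)\mapsto\mu'(a\cdot s_1,\dots,s_k\cdot b)$. There is a bijection of the same kind for $N$, and the two commute with substitution of $\pi$. On the left-hand sides that substitution is bijective by hypothesis.
\end{proof}

\subsection{Representables}

\begin{construction}[\cite{PareYoneda}]
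The presheaf $\Y A$ has $(\Y A)A'=\B_0(A',A)$, and $\Y A(f,r,g)$ is the set of cells $r\Rightarrow u_A$ with sides $f,g$. For $m\colon A\pro C$, the module $\Y m\colon\Y A\pro\Y C$ has as $\Y m(f,r,g)$ the set of cells $r\Rightarrow m$ with sides $f,g$. Restriction is internal composition, while products and actions are external composition. On the fibration side, $\Y m$ is the slice $\B_1/m\to\B_1$.

An element $x\in FA$ gives a transformation $\hat x\colon\Y A\to F$, with $f\mapsto xf$ and $\gamma\mapsto e_x\gamma$. For an arrow $f\colon A'\to A$ this gives $\hat f\colon\Y A'\to\Y A$. An element $s\in M(x,m,y)$ gives a unary multimodulation $\hat s\colon\Y m\Rightarrow M$ with sides $\hat x,\hat y$, namely $\alpha\mapsto s\alpha$. Finally, a path $\bs m$ gives a multimodulation
\[
\kappa_{\bs m}\colon\Y\bs m=(\Y m_1,\dots,\Y m_k)\Rightarrow\Y[\bs m],\qquad \bs\alpha\mapsto[\bs\alpha].
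\]
\end{construction}

\begin{lemma}[Yoneda; cf.\ \cite{PareYoneda}]\label{yoneda}
Each $\kappa_{\bs m}$ is a weak composite.
\end{lemma}
\begin{proof}
Let $\bs m$ run from $A$ to $C$. By naturality, $\mu\in\Cell(\Y\bs m;Q)$ has the form $\bs\alpha\mapsto\xi[\bs\alpha]$ for the unique element $\xi=\mu(1,\dots,1)$ of $Q(1_A,[\bs m],1_C)$. Conversely, every such $\xi$ gives a multimodulation, namely $\hat\xi\circ\kappa_{\bs m}$. The same description applies to the one-term path $[\bs m]$.
\end{proof}

\section{The Representation Theorem for Double Categories}

This section states the condition on $\B$, uses it to construct right adjoints to composition, and ends with the main theorem.

\subsection{Stable Factorizability}

Given a proarrow $n\colon C'\pro D'$ and arrows $h\colon C'\to C$ and $l\colon D'\to D$, let
\[
\Phi(h,n,l)\colon\Y C\pro\Y D
\]
be the free module on one generator of sort $(h,n,l)$.

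\begin{define}\label{def:stable}
Call $\B$ \textbf{stably factorizable} if, for every path $\bs m$ of length $k\ge2$ and every $\Phi=\Phi(h,n,l)$, the maps
\begin{align}
\Y m_1\odot\cdots\odot\Y m_k\odot\Phi&\longrightarrow\Y[\bs m]\odot\Phi,\label{eq:right}\\
\Phi\odot\Y m_1\odot\cdots\odot\Y m_k&\longrightarrow\Phi\odot\Y[\bs m]\label{eq:left}
\end{align}
induced by $\kappa_{\bs m}$ are invertible whenever they are defined.
\end{define}

\begin{remark}
This condition refers to $\B$ alone. An element of a presented module is a generator followed by a word of restrictions and actions, and here every letter of such a word is given by a cell of $\B$. Surjectivity of \eqref{eq:right} says that each pair $(\theta,p)$, with $\theta$ a cell into $[\bs m]$ and $p\in\Phi$, is obtained by such a word from a pair $([\bs\alpha],p')$. Injectivity says that the way of doing so is unique up to the defining relations. Thus $\theta$ need not itself split into cells $\alpha_i$. It has only to do so after further operations.
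\end{remark}

For a presheaf $G$, consider the following statement.
\begin{enumerate}
\item[$(R_G)$] For every nonempty path $\bs m$ from $A$ to $C$ and all modules $P\colon\Y C\pro G$ and $Q\colon\Y A\pro G$, substitution of $\kappa_{\bs m}$ is a bijection $\Cell(\Y[\bs m],P;Q)\to\Cell(\Y\bs m,P;Q)$.
\end{enumerate}

\begin{lemma}\label{free}
The maps \eqref{eq:right} are all invertible if and only if $(R_{\Y D})$ holds for every object $D$.
\end{lemma}
\begin{proof}
Invertibility of \eqref{eq:right} is the case $P=\Phi$ of $(R_{\Y D})$. By Proposition \ref{weak}, every $P\colon\Y C\pro\Y D$ is a colimit of modules $\Phi(h,n,l)$, and both sides of the map in $(R_{\Y D})$ take this colimit to a limit.
\end{proof}

\subsection{Constructing Lifts}

\begin{define}
Let $P\colon H\pro G$ and $Q\colon F\pro G$. A \textbf{lift} is a module $P\rhd Q\colon F\pro H$ with a multimodulation $\mathrm{ev}\colon(P\rhd Q,P)\Rightarrow Q$ that induces bijections
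\[
\Cell(\bs M;P\rhd Q)\cong\Cell(\bs M,P;Q)
\]
for all nonempty paths $\bs M$. An \textbf{extension} is the mirror image of a lift, and represents $\Cell(L,\bs M;Q)$. A virtual double category is \textbf{closed} if all lifts and extensions exist.
\end{define}

\begin{construction}\label{lift}
Assume $(R_G)$, and let $P\colon H\pro G$ and $Q\colon F\pro G$. For $r\colon A\pro C$, $x\in FA$ and $y\in HC$, put
\[
K(x,r,y)=\Cell\big(\Y r,P(\hat y,1);Q(\hat x,1)\big).
\]
An element $\varphi$ of this set assigns, to a cell $\alpha\colon r'\Rightarrow r$ with sides $f,g$ and an element $p\in P(yg,n,z)$, an element $\varphi(\alpha,p)\in Q(xf,r'\otimes n,z)$. The hypothesis gives the following principle.
\begin{enumerate}
\item[$(*)$] For a path $\bs r$ from $A$ to $C$, every multimodulation $(\Y\bs r,P(\hat y,1))\Rightarrow Q(\hat x,1)$ has the form $(\bs\alpha,p)\mapsto\varphi([\bs\alpha],p)$ for a unique $\varphi\in K(x,[\bs r],y)$.
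\end{enumerate}
For a cell $\theta$ into $r$ and elements $a\in F(x',q,x)$ and $b\in H(y,q',y')$, define
\begin{align*}
(\varphi\theta)(\alpha,p)&=\varphi(\theta\alpha,p),\\
(a\cdot\varphi)(\beta\otimes\alpha,p)&=a\beta\cdot\varphi(\alpha,p),\\
(\varphi\cdot b)(\alpha\otimes\beta,p)&=\varphi(\alpha,b\beta\cdot p).
\end{align*}
The right-hand sides are multimodulations, since they are built by substitution from $\varphi$, $\hat\theta$, $\hat a$, $\hat b$ and the actions on $P$ and $Q$. By $(*)$, the last two equations determine unique elements $a\cdot\varphi\in K(x',q\otimes r,y)$ and $\varphi\cdot b\in K(x,r\otimes q',y')$.
\end{construction}

\begin{lemma}
These operations make $K$ a module $F\pro H$.
\end{lemma}
\begin{proof}
Restriction is functorial by its definition. By the uniqueness in $(*)$, each remaining axiom can be tested on external composites of cells. In the table, the two elements in the first column both take the value in the third column at the pair formed by the cell in the second column and $p$.
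\[
\begin{array}{l|l|l}
(a\cdot\varphi)(\theta\otimes\theta'),\ \ a\theta\cdot\varphi\theta' & \beta\otimes\alpha & a\theta\beta\cdot\varphi(\theta'\alpha,p)\\
(\varphi\cdot b)(\theta\otimes\theta'),\ \ \varphi\theta\cdot b\theta' & \alpha\otimes\beta & \varphi(\theta\alpha,b\theta'\beta\cdot p)\\
a'\cdot(a\cdot\varphi),\ \ (a'\cdot a)\cdot\varphi & \beta'\otimes\beta\otimes\alpha & a'\beta'\cdot a\beta\cdot\varphi(\alpha,p)\\
(\varphi\cdot b)\cdot b',\ \ \varphi\cdot(b\cdot b') & \alpha\otimes\beta\otimes\beta' & \varphi(\alpha,b\beta\cdot b'\beta'\cdot p)\\
(a\cdot\varphi)\cdot b,\ \ a\cdot(\varphi\cdot b) & \beta\otimes\alpha\otimes\beta' & a\beta\cdot\varphi(\alpha,b\beta'\cdot p)\\
e_x\cdot\varphi,\ \ \varphi & \gamma\otimes\alpha & e_x\gamma\cdot\varphi(\alpha,p)\\
\varphi\cdot e_y,\ \ \varphi & \alpha\otimes\gamma & \varphi(\alpha,e_y\gamma\cdot p)
\end{array}
\]
In the last two rows $\gamma$ is a cell into a unit proarrow, and the value of $\varphi$ is computed by its outer and inner equivariance, respectively.
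\end{proof}

\begin{prop}\label{lifts exist}
If $(R_G)$ holds, then $P\rhd Q$ exists for all modules $P$ and $Q$ with target $G$.
\end{prop}
\begin{proof}
Put $\mathrm{ev}(\varphi,p)=\varphi(1_r,p)$. This is natural, since
\[
\mathrm{ev}(\varphi\theta,p\beta)=\varphi(\theta,p\beta)=\varphi(1_r,p)(\theta\otimes\beta).
\]
Left and inner equivariance are the equations defining the two actions, taken at identity cells. Right equivariance is that of $\varphi$. So $\mathrm{ev}\colon(K,P)\Rightarrow Q$ is a multimodulation.

Let $\mu\in\Cell(\bs M,P;Q)$. Suppose that $\nu\in\Cell(\bs M;K)$ satisfies $\mathrm{ev}(\nu(\bs s),p)=\mu(\bs s,p)$. Naturality of $\nu$ then forces
\begin{equation}\label{eq:curry}
\nu(\bs s)([\bs\alpha],p)=\mu(\bs s\bs\alpha,p).
\end{equation}
For fixed $\bs s$, the right side is the multimodulation obtained by substituting the $\hat s_i$ into $\mu$. By $(*)$, there is exactly one element $\nu(\bs s)$ satisfying \eqref{eq:curry}. This proves uniqueness and defines a candidate $\nu$. Taking identity cells in \eqref{eq:curry} gives $\mathrm{ev}(\nu(\bs s),p)=\mu(\bs s,p)$.

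It remains to see that $\nu$ is a multimodulation, and again we test on external composites. The elements $\nu(\bs s\bs\theta)$ and $\nu(\bs s)[\bs\theta]$ both take the value $\mu(\bs s\bs\theta\bs\alpha,p)$ at $([\bs\alpha],p)$. For equivariance, test on strings of $k+1$ cells, where the extra cell $\beta$ maps into the proarrow under the acting element. The left, inner and right axioms become, in that order,
\begin{align*}
\mu(a\beta\cdot s_1\alpha_1,\dots,p)&=a\beta\cdot\mu(s_1\alpha_1,\dots,p),\\
\mu(\dots,s_i\alpha_i\cdot b\beta,s_{i+1}\alpha_{i+1},\dots,p)&=\mu(\dots,s_i\alpha_i,b\beta\cdot s_{i+1}\alpha_{i+1},\dots,p),\\
\mu(\dots,s_k\alpha_k\cdot b\beta,p)&=\mu(\dots,s_k\alpha_k,b\beta\cdot p).
\end{align*}
Each is an equivariance axiom for $\mu$.
\end{proof}

Stable factorizability mentions only representable presheaves. The lifts just constructed allow us to pass from those to all presheaves.

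\begin{prop}\label{all G}
If $(R_{\Y D})$ holds for every object $D$, then $(R_G)$ holds for every presheaf $G$.
\end{prop}
\begin{proof}
Let $\mu\in\Cell(\Y\bs m,P;Q)$, where $P$ and $Q$ have target $G$. For $z\in GD$, it restricts to a multimodulation $(\Y\bs m,P(1,\hat z))\Rightarrow Q(1,\hat z)$. By $(R_{\Y D})$, this extends uniquely along $\kappa_{\bs m}$ to
\[
\nu_z\colon(\Y[\bs m],P(1,\hat z))\Rightarrow Q(1,\hat z).
\]
For an arrow $l\colon D'\to D$, uniqueness shows that the restriction of $\nu_z$ along $\hat l$ is $\nu_{zl}$.

Given $p\in P(g,n,z)$, regard $p$ as an element of $P(1,\hat z)$ of sort $(g,n,1_D)$ and put $\nu(\alpha,p)=\nu_z(\alpha,p)$. Any extension of $\mu$ along $\kappa_{\bs m}$ must be given by this formula, and $\nu([\bs\alpha],p)=\mu(\bs\alpha,p)$. By the previous paragraph, $\nu$ restricts to $\nu_z$ for every $z$. Hence $\nu$ is natural, left equivariant and inner equivariant.

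For right equivariance, let $b\in G(z,q,z')$ with $q\colon D\pro E$. Consider the two multimodulations
\[
(\Y[\bs m],P(1,\hat z),\Y q)\Rightarrow Q(1,\widehat{z'})
\]
that send $(\alpha,p,\beta)$ to $\nu_z(\alpha,p)\cdot b\beta$ and to $\nu_{z'}(\alpha,p\cdot b\beta)$. They agree after substitution of $\kappa_{\bs m}$, because $\mu$ is right equivariant. By $(R_{\Y E})$ and Proposition \ref{lifts exist}, the lift $\Y q\rhd Q(1,\widehat{z'})\colon\Y A\pro\Y D$ exists. The two transposes
\[
(\Y[\bs m],P(1,\hat z))\Rightarrow\Y q\rhd Q(1,\widehat{z'})
\]
also agree after substitution of $\kappa_{\bs m}$, so they are equal by $(R_{\Y D})$. Thus the two multimodulations are equal. Taking $\beta=1_q$ gives $\nu(\alpha,p)\cdot b=\nu(\alpha,p\cdot b)$.
\end{proof}

\subsection{An Equivalence of Double Categories}

\begin{theo}\label{main1}
For a small pseudo double category $\B$, the following are equivalent.
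\begin{enumerate}
\item[(a)] $\dblfib(\B)$ and $\psh$ are pseudo double categories, and the elements construction is an equivalence of pseudo double categories
\[
\psh\simeq\dblfib(\B).
\]
\item[(b)] $\psh$, or equivalently $\dblfib(\B)$, is closed.
\item[(c)] For all composable proarrows $m$ and $n$, the multimodulation $\kappa_{(m,n)}\colon(\Y m,\Y n)\Rightarrow\Y(m\otimes n)$ is a composite.
\item[(d)] $\B$ is stably factorizable.
\end{enumerate}
\end{theo}
\begin{proof}
(a)$\Rightarrow$(c). The path $(\Y m,\Y n)$ has a composite, and $\kappa_{(m,n)}$ is a weak composite by Lemma \ref{yoneda}. So it is a composite.

(c)$\Rightarrow$(d). Each $\kappa_{\bs m}$ is built by substitution from binary ones, so it is a composite. Taking $\Phi$ as the right or the left context shows that \eqref{eq:right} and \eqref{eq:left} are invertible.

(d)$\Rightarrow$(b). By Lemma \ref{free} and Proposition \ref{all G}, $(R_G)$ holds for all $G$. So all lifts exist by Proposition \ref{lifts exist}. Reversing the proarrows of $\B$ reverses the modules, and it exchanges \eqref{eq:right} with \eqref{eq:left} and lifts with extensions. So all extensions exist as well.

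(b)$\Rightarrow$(a). Let $\pi\colon\bs M\Rightarrow N$ be a weak composite, as in Proposition \ref{weak}. Given $\bs L$, $\bs P$ and $Q$, remove the terms of $\bs P$ one at a time by lifts, and then those of $\bs L$ by extensions. This produces a module $Q'$ and bijections
\[
\Cell(\bs L,\bs X,\bs P;Q)\cong\Cell(\bs X;Q')
\]
for nonempty paths $\bs X$, compatible with substitution into $\bs X$. Taking $\bs X=N$ and $\bs X=\bs M$ shows that $\pi$ is a composite. Units always exist, so $\psh$ is a pseudo double category. By Theorem \ref{known}, so is $\dblfib(\B)$. The functor $\dblelt$ and its pseudo-inverse preserve units and composites, so they are pseudo double functors forming an equivalence.
\end{proof}

\begin{remark}
Restrictions always exist, and modules $F\pro G$ always form a presheaf category. So whenever the two sides of \eqref{eq:rep} are double categories at all, they are closed equipments whose categories of proarrows between fixed objects are toposes.
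\end{remark}

\section{Factorization of Cells}

This section compares Theorem \ref{main1} with the sufficient condition of \cite{PareModules}.

\subsection{Factorizations and Composites}

\begin{define}\label{def:fact}
A \textbf{factorization} of a cell $\theta\colon r\Rightarrow[\bs m]$ along the path $\bs m$ is a pair $(\bs\alpha;\omega)$, consisting of externally composable cells $\alpha_i\colon r_i\Rightarrow m_i$ and a globular cell $\omega\colon r\Rightarrow[\bs r]$, such that $\theta=[\bs\alpha]\omega$. Equivalence of factorizations is generated by two moves:
\begin{enumerate}
\item[(M1)] $(\bs\alpha;[\bs\beta]\omega)\sim(\bs\alpha\bs\beta;\omega)$, whenever $[\bs\beta]$ is globular;
\item[(M2)] $(\dots,\alpha_i\otimes\gamma,\alpha_{i+1},\dots;\omega)\sim(\dots,\alpha_i,\gamma\otimes\alpha_{i+1},\dots;\omega)$, where $\gamma$ is a cell into a unit proarrow.
\end{enumerate}
In (M1), the inner sides of the $\beta_i$ are arbitrary. The cell $\theta$ \textbf{factors uniquely} along $\bs m$ if it has exactly one equivalence class of factorizations. Call $\B$ \textbf{factorizable} if, for all composable $m$ and $n$, every cell into $m\otimes n$ factors uniquely along $(m,n)$.
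\end{define}

\begin{remark}
Factorizability is our formulation, for the domain $\B^{op}$, of Par\'e's condition AFP \cite[Definition 3.1.1]{PareModules}. All statements below refer to this formulation, and its sufficiency is reproved. The counterexample of Theorem \ref{main3} has a cell with no factorization at all, so it does not depend on how the uniqueness clause is phrased.
\end{remark}

\begin{construction}
Let $\bs M$ be a path of modules $M_i\colon F_{i-1}\pro F_i$, for $1\le i\le k$. Consider pairs $(\bs s;\omega)$, where $\bs s$ is a string of elements of $\bs M$ from $x$ to $z$ over a path $\bs r$, and $\omega\colon r\Rightarrow[\bs r]$ is globular. Identify such pairs by the moves
\begin{enumerate}
\item[(T1)] $(\bs s;[\bs\beta]\omega)\sim(\bs s\bs\beta;\omega)$, whenever $[\bs\beta]$ is globular;
\item[(T2)] $(\dots,s_i\cdot b,s_{i+1},\dots;\omega)\sim(\dots,s_i,b\cdot s_{i+1},\dots;\omega)$, for $b$ in $F_i$.
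\end{enumerate}
Write $\langle\bs s;\omega\rangle$ for a class, and $T\bs M(x,r,z)$ for the set of classes.
\end{construction}

The next lemma is the span-valued case of the construction of composites in \cite{PareModules}, with the hypothesis confined to those cells that are used. This local form is what the converse and the counterexample need.

\begin{lemma}\label{local}
Suppose that
\begin{enumerate}
\item[(i)] whenever a string of elements of $\bs M$ lies over $\bs r$, every cell into $[\bs r]$ factors uniquely along $\bs r$;
\item[(ii)] whenever a string $(s_1,\dots,s_i,b,s_{i+1},\dots,s_k)$, with $b$ in $F_i$ and $1\le i<k$, lies over $\bs r'$, every cell into $[\bs r']$ has a factorization along $\bs r'$.
\end{enumerate}
Then $T\bs M$ is a module, and $\bs s\mapsto\langle\bs s;1\rangle$ is a composite $\bs M\Rightarrow T\bs M$.
\end{lemma}
\begin{proof}
Given $(\bs s;\omega)$ and $\theta\colon r'\Rightarrow r$, choose a factorization $(\bs\alpha;\omega')$ of $\omega\theta$ along $\bs r$ and put
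\[
\langle\bs s;\omega\rangle\theta=\langle\bs s\bs\alpha;\omega'\rangle .
\]
A move (M1) on the factorization changes the result by (T1). A move (M2) changes it by (T2) with $b=e_{x_i}\gamma$, because $s_i(\alpha_i\otimes\gamma)=s_i\alpha_i\cdot e_{x_i}\gamma$ and $s_{i+1}(\gamma\otimes\alpha_{i+1})=e_{x_i}\gamma\cdot s_{i+1}\alpha_{i+1}$. By (i), the result is therefore independent of the factorization.

It is also independent of the representative. For (T1), a factorization $(\bs\alpha;\omega')$ of $\omega\theta$ gives a factorization $(\bs\beta\bs\alpha;\omega')$ of $[\bs\beta]\omega\theta$, so both representatives yield $\langle\bs s\bs\beta\bs\alpha;\omega'\rangle$. For (T2), use (ii) to factor $\omega\theta$ as $(\dots,\alpha_i,\beta,\alpha_{i+1},\dots;\omega')$. Composing $\beta$ externally with its left or its right neighbour gives factorizations suited to the two representatives. The results differ by the move (T2) for $b\beta$.

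Restriction preserves identities. It is functorial, since $\omega\theta=[\bs\alpha]\omega'$ and $\omega'\theta'=[\bs\alpha']\omega''$ give $\omega\theta\theta'=[\bs\alpha\bs\alpha']\omega''$. Define the actions by
\[
a\cdot\langle\bs s;\omega\rangle=\langle a\cdot s_1,\dots,s_k;1\otimes\omega\rangle,\qquad
\langle\bs s;\omega\rangle\cdot b=\langle s_1,\dots,s_k\cdot b;\omega\otimes1\rangle .
\]
These respect (T1), because the outer sides of $\bs\beta$ are identities, and they respect (T2). They are associative and unital, and they commute. If $(\bs\alpha;\omega')$ factors $\omega\theta_2$, then $(\theta_1\otimes\alpha_1,\alpha_2,\dots,\alpha_k;1\otimes\omega')$ factors $(1\otimes\omega)(\theta_1\otimes\theta_2)$. Hence $(a\cdot\xi)(\theta_1\otimes\theta_2)=a\theta_1\cdot\xi\theta_2$ for $\xi=\langle\bs s;\omega\rangle$, and symmetrically on the right. So $T\bs M$ is a module. The map $\bs s\mapsto\langle\bs s;1\rangle$ is natural because $(\bs\alpha;1)$ factors $[\bs\alpha]$. It is equivariant by (T2) and the definition of the actions.

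Now let $\mu\in\Cell(\bs L,\bs M,\bs P;Q)$. Since $\langle\bs s;\omega\rangle=\langle\bs s;1\rangle\omega$, an extension of $\mu$ must be given by
\[
\nu(\bs l,\langle\bs s;\omega\rangle,\bs p)=\mu(\bs l,\bs s,\bs p)(1\otimes\omega\otimes1).
\]
This respects (T1) by naturality of $\mu$, and (T2) by inner equivariance. It is equivariant because $\mu$ is. For naturality, let $\omega\theta=[\bs\alpha]\omega'$. Then
\begin{align*}
\nu(\bs l\bs\lambda,\langle\bs s;\omega\rangle\theta,\bs p\bs\delta)
&=\mu(\bs l,\bs s,\bs p)([\bs\lambda]\otimes[\bs\alpha]\omega'\otimes[\bs\delta])\\
&=\nu(\bs l,\langle\bs s;\omega\rangle,\bs p)([\bs\lambda]\otimes\theta\otimes[\bs\delta]).\qedhere
\end{align*}
\end{proof}

\begin{cor}[Par\'e \cite{PareModules}]\label{sufficient}
If $\B$ is factorizable, then the conditions of Theorem \ref{main1} hold.
\end{cor}
\begin{proof}
Apply Lemma \ref{local} with $k=2$. For (ii), factor a cell along $(r_1\otimes q,r_2)$ as $(\alpha\otimes\alpha_2)\omega$, and then factor $\alpha$ along $(r_1,q)$ as $(\alpha_1\otimes\beta)\omega'$. Then $(\alpha_1,\beta,\alpha_2;(\omega'\otimes1)\omega)$ is a factorization along $(r_1,q,r_2)$. So binary composites exist, and (c) holds by Lemma \ref{yoneda}.
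\end{proof}

\subsection{A Converse}

\begin{define}
Call $\B$ \textbf{invariant} (cf.\ \cite{GP}) if, for each proarrow $m\colon A\pro C$ and all isomorphisms $f\colon A'\to A$ and $g\colon C'\to C$, there is an invertible cell into $m$ with sides $f,g$. Call $\B_0$ \textbf{well-founded} if it has no infinite chain $\cdots\to A_2\to A_1\to A_0$ of non-invertible arrows.
\end{define}

Invariance is automatic if the only isomorphisms in $\B_0$ are identities. Well-founded categories include well-founded posets, groupoids, finite sets with injections, and finite categories whose endomorphisms are invertible. Well-foundedness places no restriction on the proarrows or the cells.

\begin{lemma}\label{invertible}
If $\B$ is invariant, then a cell $\theta\colon r\Rightarrow[\bs m]$ with invertible sides factors uniquely along $\bs m$.
\end{lemma}
\begin{proof}
Choose invertible cells $\iota_i$ into $m_i$ whose two outer sides are those of $\theta$ and whose inner sides are identities. Then $(\bs\iota;[\bs\iota]^{-1}\theta)$ is a factorization. Given another one $(\bs\alpha;\omega)$, put $\beta_i=\iota_i^{-1}\alpha_i$. Then $[\bs\beta]$ is globular and $[\bs\beta]\omega=[\bs\iota]^{-1}\theta$. So the two factorizations differ by (M1).
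\end{proof}

\begin{theo}\label{main2}
Let $\B$ be invariant, with $\B_0$ well-founded. Then the elements construction is an equivalence of pseudo double categories $\psh\simeq\dblfib(\B)$ if and only if $\B$ is factorizable. In that case every cell into the composite of a path of length at least two factors uniquely along that path.
\end{theo}
\begin{proof}
One direction is Corollary \ref{sufficient}. For the other, assume the conditions of Theorem \ref{main1}. Well-foundedness gives an ordinal rank
\[
\rho(A)=\sup\{\rho(A')+1\mid\text{there is a non-invertible arrow }A'\to A\}.
\]
Isomorphic objects have equal rank. So an arrow $A'\to A$ gives $\rho(A')\le\rho(A)$, and the inequality is strict if the arrow is not invertible.

We show that every cell $\theta\colon r\Rightarrow[\bs m]$, with $r\colon A'\pro C'$, factors uniquely along $\bs m$. The proof is by induction on $(\rho(A'),\rho(C'))$ in the lexicographic order, for paths of all lengths $k\ge2$ at once. Let $f,g$ be the sides of $\theta$, and put
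\[
\bs M=(\Y\bs m)(\hat f,\hat g),
\]
a path of modules from $\Y A'$ to $\Y C'$.

We claim that Lemma \ref{local} applies to $\bs M$. A string as in (i) or (ii) begins at an element of $\Y A'$ and ends at an element of $\Y C'$. So it lies over a path from some $A''$ to some $C''$, where there are arrows $A''\to A'$ and $C''\to C'$. Consider a cell into the composite of that path, with sides $A'''\to A''$ and $C'''\to C''$. If both sides are invertible, the cell factors uniquely by Lemma \ref{invertible}. Otherwise $\rho(A''')\le\rho(A')$ and $\rho(C''')\le\rho(C')$, with at least one inequality strict, and the cell factors uniquely by induction. This proves the claim. Hence $T\bs M$ is a weak composite of $\bs M$.

On the other hand, $\kappa_{\bs m}$ is a composite by Theorem \ref{main1}(c). By Lemma \ref{restrict}, $\Y[\bs m](\hat f,\hat g)$ is also a weak composite of $\bs M$. The comparison map
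\[
T\bs M\longrightarrow\Y[\bs m](\hat f,\hat g),\qquad\langle\bs\alpha;\omega\rangle\mapsto[\bs\alpha]\omega
\]
is therefore invertible. At the sort $(1_{A'},r,1_{C'})$, its codomain is the set of cells $r\Rightarrow[\bs m]$ with sides $f,g$. Its domain is the set of equivalence classes of factorizations of such cells, since (T1) and (T2) for $\bs M$ are exactly (M1) and (M2). So $\theta$ has exactly one class of factorizations.
\end{proof}

In particular, for finite $\B$ satisfying these hypotheses, a finite search decides whether $\dblfib(\B)$ is a double category.

\subsection{Examples}

Let $\le$ and $\sqsubseteq$ be two partial orders on a set. They determine a strict double category with an arrow $U'\to U$ when $U'\le U$, a proarrow $(U\sqsubseteq W)$ when that relation holds, and exactly one cell for each possible boundary. It is invariant, and its globular cells are identities. A factorization of a cell $(U'\sqsubseteq W')\Rightarrow(U\sqsubseteq W)$ along a chain $U\sqsubseteq V\sqsubseteq W$ amounts to an element of
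\[
S=\{V'\mid V'\le V\text{ and }U'\sqsubseteq V'\sqsubseteq W'\}.
\]
The move (M1) joins elements of $S$ that are comparable for $\le$, and (M2) joins those that are comparable for $\sqsubseteq$. Call $S$ \textbf{connected} if it is nonempty and forms one class under these moves. Theorem \ref{main2} now reads as follows.

\begin{cor}\label{posets}
If $\le$ is well-founded, then the discrete double fibrations over this double category form a pseudo double category if and only if every such set $S$ is connected.
\end{cor}

\begin{example}
Take three elements $A\sqsubseteq B\sqsubseteq C$, with $A\le C$ as the only nontrivial instance of $\le$. For the cell $u_A\Rightarrow(A\sqsubseteq C)$, the set $S$ is empty. So modules over this base do not all compose.
\end{example}

\begin{construction}
Let $\mathbb W$ be the double category determined by the set $\{A,B,C_0,C_1,C_2,\dots\}$ with the following two orders.
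\begin{enumerate}
\item The nontrivial instances of $\le$ are $C_j\le C_i$ for $j>i$.
\item The nontrivial instances of $\sqsubseteq$ are $A\sqsubseteq B$; $A\sqsubseteq C_i$ for all $i$; $B\sqsubseteq C_i$ for even $i$; and $C_j\sqsubseteq C_i$ for odd $j>i$.
\end{enumerate}
The second relation is transitive because $C_i$ is $\sqsubseteq$-maximal for even $i$. Write $r_j=(A\sqsubseteq C_j)$. Call the chains $A\sqsubseteq B\sqsubseteq C_i$ \textbf{exceptional}, and call all other chains $U\sqsubseteq V\sqsubseteq W$ \textbf{ordinary}.
\end{construction}

\begin{lemma}\label{ordinary}
If $(m,n)$ is an ordinary chain in $\mathbb W$, then $\kappa_{(m,n)}$ is a composite.
\end{lemma}
\begin{proof}
First we show that every set $S$ for an ordinary chain $U\sqsubseteq V\sqsubseteq W$ is connected. If $V$ is $A$ or $B$, then $U=V$ or $W=V$, and $S=\{V\}$. Otherwise $V$, $W$ and $W'$ are among the $C_j$, and there are three cases.
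\begin{enumerate}
\item If $U=B$, then $V=W$ and $S=\{W'\}$.
\item If $U$ is one of the $C_j$, then $U'\le U\le V$. So $U'$ is the $\sqsubseteq$-least element of $S$.
\item If $U=A$, then $C_t\in S$ for all large odd $t$. Any two elements of $S$ have such a $C_t$ as a common lower bound for $\le$.
\end{enumerate}

Now apply Lemma \ref{local} to $(\Y m,\Y n)$. The order $\le$ preserves the letter $A$, $B$ or $C$ of an object. So every string of elements lies over an ordinary chain, which gives (i). A string as in (ii) lies over a chain $U'\sqsubseteq V_1\sqsubseteq V_2\sqsubseteq W'$ in which $V_1$ and $V_2$ have the letter of $V$. Both $U'\sqsubseteq V_2\sqsubseteq W'$ and $U'\sqsubseteq V_1\sqsubseteq V_2$ are ordinary, so we may factor in two steps as in Corollary \ref{sufficient}. Thus $(\Y m,\Y n)$ has a composite, and Lemma \ref{yoneda} finishes the proof.
\end{proof}

Let $w$ be an element of a presheaf or module on $\mathbb W$, lying over an object or proarrow that does not involve $B$. Let $t$ be at least as large as the indices involved. Write $w^t$ for the restriction of $w$ obtained by replacing each $C_j$ by $C_t$. This operation commutes with actions. Since cells are determined by their boundaries, $(w\theta)^t=w^t$ for large $t$.

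\begin{lemma}\label{absolute}
For every module $Q\colon F\pro G$ on $\mathbb W$ and all $t\ge j$, the restriction map $Q(x,r_j,z)\to Q(x,r_t,z^t)$ is bijective.
\end{lemma}
\begin{proof}
Suppose first that $t$ is odd. Let $\theta\colon r_t\Rightarrow r_j$ and $\gamma\colon(C_t\sqsubseteq C_j)\Rightarrow u_{C_j}$ be the unique cells, and put $b=e_z\gamma$. Then $b^t=e_{z^t}$, and $\theta\otimes\gamma$ is the identity of $r_j$. For $\xi\in Q(x,r_j,z)$ and $\eta\in Q(x,r_t,z^t)$, we obtain
\[
\xi^t\cdot b=(\xi\cdot e_z)(\theta\otimes\gamma)=\xi,\qquad(\eta\cdot b)^t=\eta\cdot e_{z^t}=\eta .
\]
So acting by $b$ is inverse to restriction. If $t$ is even, then the restrictions from $r_j$ to $r_{t+1}$ and from $r_t$ to $r_{t+1}$ are bijective. Hence so is the restriction from $r_j$ to $r_t$.
\end{proof}

\begin{theo}\label{main3}
The double category $\mathbb W$ is not factorizable. Nevertheless, the elements construction is an equivalence of pseudo double categories
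\[
\dbllax(\mathbb W^{op},\spn)\simeq\dblfib(\mathbb W).
\]
\end{theo}
\begin{proof}
The cell $r_1\Rightarrow r_0$ has no factorization along $A\sqsubseteq B\sqsubseteq C_0$, since $B\not\sqsubseteq C_1$. For the second assertion we verify Theorem \ref{main1}(c). By Lemma \ref{ordinary}, it is enough to treat $m=(A\sqsubseteq B)$ and $n=(B\sqsubseteq C_i)$ with $i$ even.

The only element of $\Y m$ is $1_m$. The elements of $\Y n$ are the cells $\delta_j\colon(B\sqsubseteq C_j)\Rightarrow n$ for even $j\ge i$. Those of $\Y r_i$ are the cells $\varepsilon_j\colon r_j\Rightarrow r_i$ for all $j\ge i$. We have $\kappa_{(m,n)}(1_m,\delta_j)=\varepsilon_j$.

Let $\mu\in\Cell(\bs L,\Y m,\Y n,\bs P;Q)$. In a string $(\bs l,\varepsilon_j,\bs p)$ of elements of $(\bs L,\Y r_i,\bs P)$, the terms of $\bs l$ lie over $u_A$, and those of $\bs p$ lie over proarrows between objects with letter $C$. By naturality, any extension $\nu$ of $\mu$ along $\kappa_{(m,n)}$ satisfies
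\begin{equation}\label{eq:limit}
\nu(\bs l,\varepsilon_j,\bs p)^t=\mu(\bs l,1_m,\delta_t,\bs p^t)\qquad\text{for all large even }t.
\end{equation}
The right-hand sides for different $t$ are restrictions of one another, by naturality of $\mu$. So by Lemma \ref{absolute} there is exactly one function $\nu$ satisfying \eqref{eq:limit}. For even $j$, the right side equals $\mu(\bs l,1_m,\delta_j,\bs p)^t$. Hence $\nu$ extends $\mu$.

It remains to check that $\nu$ is a multimodulation. Each axiom is an equation between elements of $Q$ over some $r_{j'}$. By Lemma \ref{absolute}, it can be checked after applying $(-)^t$ for a large even $t$. The two sides of a naturality axiom then become the same expression in \eqref{eq:limit}. The two equivariance axioms adjacent to $\Y r_i$ involve an acting element $\gamma$ of $\Y A$ or $\Y C_i$. In either case $\gamma^t$ is a unit, so the two sides again coincide. Every other equivariance axiom becomes the corresponding axiom for $\mu$. Thus $\kappa_{(m,n)}$ is a composite.
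\end{proof}

\begin{remark}
For $N\ge1$, the full sub-double category of $\mathbb W$ on $A,B,C_0,\dots,C_N$ still contains the cell $r_1\Rightarrow r_0$. By Corollary \ref{posets}, its discrete double fibrations do not form a double category. So the conditions of Theorem \ref{main1} hold for $\mathbb W$, although they fail for every term of an increasing sequence of finite full sub-double categories with union $\mathbb W$.
\end{remark}

\section{Prospectus}

Two questions are left open.

\subsection{Finite Bases}

Stable factorizability is a statement about modules given by generators and relations, and it does not by itself provide a decision procedure. Theorem \ref{main2} provides one for finite invariant $\B$ whose endo-arrows are invertible. Its induction breaks down when $\B_0$ has a nontrivial idempotent. We do not know whether stable factorizability is decidable for all finite double categories.

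\subsection{Other Codomains}

The sufficient conditions of \cite{PareModules} and \cite{CT} apply to lax functors with locally cocomplete codomains, whereas the results here concern the codomain $\spn$ of the representation theorem. It would be interesting to know whether stable factorizability suffices for every locally cocomplete equipment. One may also ask for an analogue of Theorem \ref{main1} for the double fibrations of \cite{CLPS}.

\end{document}
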